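# The backward particle smoother as a product-form estimator: short proofs of the Douc–Garivier–Moulines–Olsson theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douc, Garivier, Moulines and Olsson proved an exponential deviation inequality for forward filtering backward smoothing, a time-uniform version of it, and a central limit theorem. We derive all three from one observation. The smoothing distribution is a fixed density times a product of measures, and the particle smoother is the same density times a product of empirical measures. Exchanging the factors one at a time is a sequence of ordinary importance sampling steps. The proofs use no backward-kernel calculus, no deviation lemma for ratios and no filter stability theorem. They give explicit constants and need fewer hypotheses.

## 1. Setting and statements

Let $\nu$ be a $\sigma$-finite measure on a measurable space $\mathsf X$. Let $m(x,y)$ be a transition density with respect to $\nu$, let $\chi$ be an initial law, and let $g_0,\dots,g_T>0$ be likelihood functions. All functions are measurable, $\|\cdot\|$ is the supremum norm, $\operatorname{osc}h=\sup h-\inf h$, and $0/0=0$.

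For measures $\lambda_a,\dots,\lambda_b$ on $\mathsf X$, define the *chain measure*
$$[\lambda_a,\dots,\lambda_b](dx_{a:b})=\prod_{u=a+1}^b m(x_{u-1},x_u)\prod_{u=a}^b\lambda_u(dx_u).$$
Put $\mu_0=g_0\chi$ and $\mu_t=g_t\nu$ for $t\ge1$. The joint smoothing distribution is
$$\pi=\Gamma/Z,\qquad \Gamma=[\mu_0,\dots,\mu_T],\qquad Z=\Gamma(1).$$
The filter $\phi_t$ is the normalised last marginal of $[\mu_0,\dots,\mu_t]$. The functions $\beta_t(x)=[\delta_x,\mu_{t+1},\dots,\mu_T](1)$ satisfy
$$\beta_T=1,\qquad \beta_{t-1}(x)=\int m(x,y)\beta_t(y)\,\mu_t(dy).\tag{1}$$

**The auxiliary particle filter.** The algorithm is specified by an initial proposal law $p_0$, proposal transition densities $p_t$ and adjustment functions $\vartheta_t>0$, with $\vartheta_0=1$. Its weight functions $w_t\ge 0$ satisfy
$$\mu_0=w_0\,p_0,\qquad m(x,y)g_t(y)=\vartheta_t(x)\,p_t(x,y)\,w_t(x,y).\tag{2}$$
It produces weighted samples $\gamma_t=N^{-1}\sum_{i=1}^N\omega_t^i\delta_{\xi_t^i}$ as follows.

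At time $0$, the $\xi_0^i$ are i.i.d. with law $p_0$, and $\omega_0^i=w_0(\xi_0^i)$. At time $t\ge1$, given the past $\mathcal F_{t-1}$, the parent–child pairs $(\zeta_t^i,\xi_t^i)$ are i.i.d. with law
$$\gamma_{t-1}(dx)\,\vartheta_t(x)\,p_t(x,y)\,\nu(dy)\,/\,\gamma_{t-1}(\vartheta_t),\tag{3}$$
and $\omega_t^i=w_t(\zeta_t^i,\xi_t^i)$. The $\sigma$-field $\mathcal F_{-1}$ is trivial.

**The smoothers.** The backward smoothing (FFBSm) estimator $\pi^N$ gives the path $(\xi_0^{i_0},\dots,\xi_T^{i_T})$ the probability
$$\frac{\omega_T^{i_T}}{\sum_j\omega_T^j}\ \prod_{t=1}^T\frac{\omega_{t-1}^{i_{t-1}}\,m(\xi_{t-1}^{i_{t-1}},\xi_t^{i_t})}{\sum_j\omega_{t-1}^j\,m(\xi_{t-1}^j,\xi_t^{i_t})}.\tag{4}$$
The backward simulation (FFBSi) estimator $\tilde\pi^N$ is the empirical measure of $N$ paths drawn independently from $\pi^N$, given $\mathcal F_T$.

The algorithm is undefined if all weights of some generation vanish. In that case we give all later particles weight zero and a fixed position, and we let $\pi^N$ be a fixed point mass. The bounds below include this event.

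**Hypotheses.** We always assume bounded weights:

> **(B)** $d_t:=\|\vartheta_t\|\,\|w_t\|<\infty$ for $0\le t\le T$.

Put $D=d_0\cdots d_T$. By (2), $\mu_0(1)\le d_0$ and $\int m(x,y)\mu_t(dy)\le d_t$. Hence $0<\beta_t\le d_{t+1}\cdots d_T$ and $0<Z\le D$. We also put
$$b_0=Z,\qquad b_t=\phi_{t-1}(\beta_{t-1})/\phi_{t-1}(\vartheta_t)\quad(t\ge1).$$

The time-uniform statements use strong mixing:

> **(M)** There are constants $0<\sigma_-<\sigma_+$ and $c_->0$ such that $\sigma_-\le m\le\sigma_+$, $\mu_0(1)\ge c_-$, and $\int m(x,y)\mu_t(dy)\ge c_-$ for all $x$ and $t\ge1$.

The strict inequality is no restriction, since $\sigma_+$ may be enlarged. Under (M), put
$$R=\sigma_+/\sigma_-,\qquad \rho=1-1/R,\qquad \kappa=R\,\sup_t d_t/c_-\ \ge1 .$$

Below, $\hat\pi$ is either $\pi^N$ or $\tilde\pi^N$, and $h$ is a bounded nonconstant function on $\mathsf X^{T+1}$.

**Theorem 1 (deviation inequality).** *Under* (B), *for all $N\ge1$ and $\varepsilon>0$,*
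$$\mathbb P\big(|\hat\pi(h)-\pi(h)|\ge\varepsilon\big)\le2\exp\Big(-\frac{2Z^2}{(T+2)D^2}\cdot\frac{N\varepsilon^2}{(\operatorname{osc}h)^2}\Big).$$
*Moreover, $\gamma_t(\beta_t)\to b_t$ in probability as $N\to\infty$.*

**Theorem 2 (time-uniform deviation inequality).** *Assume* (B) *and* (M), *and let $h$ depend only on one coordinate $x_s$. For all $0\le s\le T$, $N\ge1$ and $\varepsilon>0$,*
$$\mathbb P\big(|\hat\pi(h)-\pi(h)|\ge\varepsilon\big)\le4\exp\Big(-\frac{N\varepsilon^2}{(2\kappa R\operatorname{osc}h)^2}\Big).$$

**Theorem 3 (central limit theorem).** *Assume* (B). *Let $e_t(x_t)$ be the conditional mean of $h-\pi(h)$ given $x_t$ under $\pi$, and let*
$$v(h)=\sum_{t=0}^T\pi(w_t\,\beta_t\,e_t^2)/b_t .$$
*Here $w_t$ is evaluated at $(x_{t-1},x_t)$, or at $x_0$ if $t=0$, and $\beta_t,e_t$ are evaluated at $x_t$. Then*
$$\sqrt N\big(\pi^N(h)-\pi(h)\big)\Rightarrow\mathcal N\big(0,v(h)\big),\qquad
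\sqrt N\big(\tilde\pi^N(h)-\pi(h)\big)\Rightarrow\mathcal N\big(0,v(h)+\operatorname{Var}_\pi h\big).$$
*If* (M) *holds and $h$ depends on one coordinate, then*
$$v(h)\le\frac\kappa4\cdot\frac{1+\rho^2}{1-\rho^2}\,(\operatorname{osc}h)^2 .$$

## 2. Previous work and what is new

**The statements.** These results are due to Douc, Garivier, Moulines and Olsson [1].

- Theorem 1 contains their Theorem 5 and Corollary 6.
- Theorem 2 contains their Theorem 11. Their Assumption 2 with infinite horizon gives $\sup_{t\ge0}d_t<\infty$, so our constants can be taken independent of $s$ and $T$.
- Theorem 3 contains their Theorem 8 and Corollary 9, and the time-uniform boundedness of the variance asserted in their Theorem 12. Remark 1 compares the formulas and constants.

Hypotheses (B) and (M) are Assumptions 2 and 4 of [1]. We do not need the $g_t$ to be bounded. Nor do we need their Assumption 3, that $m$ and the $p_t$ are bounded, apart from the bound on $m$ contained in (M).

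**Earlier proofs.** The proofs in [1] telescope the normalised error and express each term through random kernels built from products of backward kernels. Dubarry and Le Corff [3] reuse that decomposition and its lemmas for additive functionals.

The closest alternative is due to Del Moral, Doucet and Singh [2]. For mean-field particle systems, they showed that the unnormalised backward estimator is unbiased and decomposed its error into local sampling errors. Their central limit theorem assumes two-sided bounds on the transition density. Their concentration bounds pass through all $L^r$ norms, with constants controlled by quantities of the form $\sup\beta_t/\inf\beta_t$, which can be infinite under (B). Like [1], they use backward kernels and treat forward and backward forgetting separately.

Jasra [4] proves a central limit theorem under other hypotheses. Olsson and Westerborn [5] and Dau and Chopin [6] analyse further backward sampling schemes.

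**What is new.** Our contribution is the proof. Up to normalisation, our intermediate measures are those of [1, 2]. We observe that each of them is a chain measure, and that consecutive ones differ in a single factor. Together with a shift of the test function, this removes most of the earlier machinery.

| Task | In [1] | Here |
|---|---|---|
| Centring the increments | Backward-kernel identities (Lemma 3) | Linearity in one factor |
| Fixed-horizon bound | Induction on $T$, with three uses of a ratio lemma (Lemma 4) | One Hoeffding–Azuma bound, with no estimate of any denominator |
| Forgetting | A cited stability theorem forwards and a separate argument backwards (Lemma 10) | One Doeblin step, and reversal of the coordinates |
| Central limit theorem | Cramér–Wold induction and generalised dominated convergence under Assumption 3 | One martingale and ordinary dominated convergence |
| FFBSi | Separate arguments | One more step of the same sequence |

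**Borrowed ideas.** Product-form estimators with independent factors are studied by Kuntz, Crucinio and Johansen [7], and they underlie Neal's embedded hidden Markov models [8]. An early version of [1] (arXiv:0904.0316, §2.1) remarks that (4) resembles an importance weight for independent draws. It sets this reading aside because the particles are dependent. Lemma 1 below shows that independence is not needed. The use of the unnormalised martingale follows [2]. Rewriting an inequality for a ratio as a linear inequality is the classical device behind Fieller's intervals.

**External results.** We use two textbook facts.

**(HA)** *Hoeffding–Azuma* [9]. Suppose that each of $K$ martingale differences lies in an interval of length $\ell$ determined by the past. Then their sum is at least $a>0$ with probability at most $\exp(-2a^2/(K\ell^2))$.

**(CLT)** *Martingale central limit theorem* [10, Corollary 3.1 and the remarks following it]. Suppose that the entries in row $N$ of a martingale difference array are bounded by constants tending to $0$. Suppose also that the sum of their conditional variances tends in probability to a constant $v$. Then the row sums converge in law to $\mathcal N(0,v)$.

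## 3. The product form

Put $q_0=1$ and $q_t(y)=\gamma_{t-1}(m(\cdot,y))/\gamma_{t-1}(\vartheta_t)$ for $t\ge1$. By (2) and (3), for bounded $F$,
$$\mathbb E[\omega_t^iF(\xi_t^i)\mid\mathcal F_{t-1}]=\mu_t(q_tF).\tag{5}$$
So $\gamma_t$ estimates $q_t\mu_t$, and the natural estimate of $\mu_t$ is
$$\hat\mu_t=\frac1N\sum_{i=1}^N\frac{\omega_t^i}{q_t(\xi_t^i)}\,\delta_{\xi_t^i}.$$
Almost surely, a particle of positive weight has a parent of positive weight and $m(\zeta_t^i,\xi_t^i)>0$. It therefore has $q_t(\xi_t^i)>0$, and so $q_t\hat\mu_t=\gamma_t$.

Now exchange the factors one at a time:
$$\Gamma_t=[\hat\mu_0,\dots,\hat\mu_t,\mu_{t+1},\dots,\mu_T],\qquad \Gamma_{-1}=\Gamma .$$
The $t$-th denominator in the product in (4) is $q_t(\xi_t^{i_t})$, up to a factor that does not depend on the indices. Hence **the smoother is the normalised chain measure of the $\hat\mu_t$**:
$$\Gamma_T=\Gamma_T(1)\,\pi^N.\tag{6}$$
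This also holds when a generation has zero total weight, because both sides then vanish. To include FFBSi, put $\Gamma_{T+1}=\Gamma_T(1)\,\tilde\pi^N$ and call the simulated paths $\xi_{T+1}^1,\dots,\xi_{T+1}^N$.

**Lemma 1 (each exchange is importance sampling).** *For $0\le t\le T+1$ there are weights $W_t^i\in[0,D]$ and an $\mathcal F_{t-1}$-measurable Markov kernel $H_t$ such that, for every bounded $f$,*
$$\Gamma_t(f)=\frac1N\sum_{i=1}^NW_t^i\,H_tf(\xi_t^i).$$
*Given $\mathcal F_{t-1}$, the summands are i.i.d. with mean $\Gamma_{t-1}(f)$.*

*Proof.* Let $t\le T$, and pin the $t$-th coordinate at $x$:
$$\Gamma_{t,x}=[\hat\mu_0,\dots,\hat\mu_{t-1},\delta_x,\mu_{t+1},\dots,\mu_T].$$
Integrating over $x$ against $\hat\mu_t$ gives $\Gamma_t$. Integrating against $\mu_t$ gives $\Gamma_{t-1}$.

To find the mass of $\Gamma_{t,x}$, put $z_t=\prod_{u=1}^t\gamma_{u-1}(\vartheta_u)$, with $z_0=1$. Then
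$$[\hat\mu_0,\dots,\hat\mu_{t-1},\delta_x](1)=z_tq_t(x),\quad\text{and so}\quad[\hat\mu_0,\dots,\hat\mu_t]\text{ has last marginal }z_t\gamma_t.\tag{7}$$
This is trivial for $t=0$. It passes from $t$ to $t+1$ because $z_t\gamma_t(m(\cdot,x))=z_{t+1}q_{t+1}(x)$.

Therefore $\Gamma_{t,x}=z_tq_t(x)\beta_t(x)\,H_t(x,\cdot)$, where $H_t(x,\cdot)$ is a probability measure. Where the mass is zero, take $H_t(x,\cdot)$ to be a fixed point mass. Integrating over $x$ gives
$$\Gamma_t(f)=z_t\,\gamma_t(\beta_tH_tf),\qquad\Gamma_{t-1}(f)=z_t\,\mu_t(q_t\beta_tH_tf).\tag{8}$$
By (5), the lemma holds with
$$W_t^i=z_t\,\omega_t^i\,\beta_t(\xi_t^i).$$
These weights are at most $D$, since $z_t\omega_t^i\le d_0\cdots d_t$ and $\beta_t\le d_{t+1}\cdots d_T$.

For $t=T+1$, take $H_{T+1}f=f$ and $W_{T+1}^i=\Gamma_T(1)=N^{-1}\sum_jW_T^j\le D$, and use (6). ∎

Summing over $t$ gives
$$\Gamma_n(f)-\Gamma(f)=\frac1N\sum_{t=0}^n\sum_{i=1}^N\big(W_t^iH_tf(\xi_t^i)-\Gamma_{t-1}(f)\big).\tag{9}$$
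In the lexicographic order of $(t,i)$, the terms are martingale differences.

When estimating the error of $\hat\pi$, we take $n=T$ if $\hat\pi=\pi^N$ and $n=T+1$ if $\hat\pi=\tilde\pi^N$. In both cases $\Gamma_n=\Gamma_n(1)\hat\pi$.

## 4. Proof of Theorem 1

Normalise $h$ so that $\inf h=0$ and $\sup h=1$. Put $c=\pi(h)+\varepsilon$. If $c>1$, the event $\hat\pi(h)\ge c$ is empty.

Otherwise let $f=h-c$. The event implies $\Gamma_n(f)\ge0$, whereas $\Gamma(f)=-\varepsilon Z$. Every $W_t^iH_tf(\xi_t^i)$ lies in $[-cD,(1-c)D]$, an interval of length $D$. Applying (HA) to (9),
$$\mathbb P\big(\hat\pi(h)\ge c\big)\le\mathbb P\big(\Gamma_n(f)-\Gamma(f)\ge\varepsilon Z\big)\le\exp\Big(-\frac{2N\varepsilon^2Z^2}{(n+1)D^2}\Big).$$
The same bound for $1-h$ completes the proof of the inequality.

For the last assertion, orthogonality of the terms in (9) gives, for bounded $f$ and every $t$,
$$\mathbb E\,\Gamma_t(f)=\Gamma(f),\qquad\mathbb E\big(\Gamma_t(f)-\Gamma(f)\big)^2\le(t+1)D^2\|f\|^2/N.\tag{10}$$
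The $\hat\mu_u$ do not depend on the horizon, so (10) also applies with horizon $t-1$. Together with (7) and the identity $Z=[\mu_0,\dots,\mu_{t-1}](\beta_{t-1})$, this yields
$$z_t=[\hat\mu_0,\dots,\hat\mu_{t-1}](\vartheta_t)\ \xrightarrow{\ \mathbb P\ }\ [\mu_0,\dots,\mu_{t-1}](\vartheta_t)=Z/b_t,\tag{11}$$
where the functions are evaluated at the last coordinate. For $t=0$ we have $z_0=1=Z/b_0$. Since $z_t\gamma_t(\beta_t)=\Gamma_t(1)\to Z$, it follows that $\gamma_t(\beta_t)\to b_t$ in probability. ∎

## 5. Proof of Theorem 2

A chain measure read backwards is a chain measure for the transposed density. One argument therefore gives forgetting in both directions, whether the factors are exact or empirical.

**Lemma 2.** *Assume $\sigma_-\le m\le\sigma_+$, and let $\lambda_0,\dots,\lambda_T$ be finite nonzero measures. Let $h_t(x)$ be the mean of $h(x_s)$ under the normalisation of $[\lambda_0,\dots,\lambda_{t-1},\delta_x,\lambda_{t+1},\dots,\lambda_T]$. Then*
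$$\operatorname{osc}h_t\le\rho^{|t-s|}\operatorname{osc}h .$$

*Proof.* We have $h_s=h$. For $t<s$, the coordinates before $t$ cancel in the normalisation, and
$$h_t(x)=\frac{\int m(x,y)\,h_{t+1}(y)\,\eta(dy)}{\int m(x,y)\,\eta(dy)}.$$
Here $\eta(dy)$ is the probability measure proportional to $[\delta_y,\lambda_{t+2},\dots,\lambda_T](1)\,\lambda_{t+1}(dy)$. It does not depend on $x$.

Thus $h_t(x)$ is the mean of $h_{t+1}$ under a probability measure that dominates $\eta/R$. It therefore equals $\eta(h_{t+1})/R$ plus $\rho$ times an average of $h_{t+1}$. Hence $\operatorname{osc}h_t\le\rho\operatorname{osc}h_{t+1}$.

This used only the two bounds on $m$. For $t>s$, reverse the coordinates and replace $m(x,y)$ by $m(y,x)$. ∎

To prove Theorem 2, normalise $\operatorname{osc}h=1$. We may assume $\varepsilon\le1$.

Under (M), the $\mu_t$ are finite and $w_t>0$ for $t\ge1$. So all the $\hat\mu_t$ are nonzero outside the event $\mathcal E$ that every initial weight vanishes. Since $p_0(w_0>0)\ge c_-/d_0\ge1/\kappa$, we have $\mathbb P(\mathcal E)\le e^{-N/\kappa}$.

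Write $\pi_t=\Gamma_t/\Gamma_t(1)$. Put $\Delta_t=\pi_t(h)-\pi_{t-1}(h)$ outside $\mathcal E$, and $\Delta_t=0$ on $\mathcal E$. Outside $\mathcal E$,
$$\hat\pi(h)-\pi(h)=\sum_{t=0}^n\Delta_t .$$

**One step.** Fix a history up to time $t-1$ with $\Gamma_{t-1}(1)>0$. For other histories $\Delta_t=0$. Put $r_t=\rho^{|t-s|}$ for $t\le T$, and $r_{T+1}=1$. We need two facts.

*(i) The values of $H_th$ lie in a closed interval $J$ of length $r_t$.* For $t\le T$, this is Lemma 2 applied to the factors of $\Gamma_{t-1}$. For $t=T+1$ it is trivial.

*(ii) $W_t^i\le\kappa\,\Gamma_{t-1}(1)$.* For $t\le T$, (1) and (M) give $\sup\beta_t\le R\inf\beta_t$ and $\mu_t(q_t)\ge c_-/\|\vartheta_t\|$. So by (8),
$$\frac{W_t^i}{\Gamma_{t-1}(1)}=\frac{\omega_t^i\,\beta_t(\xi_t^i)}{\mu_t(q_t\beta_t)}\le\frac{R\,d_t}{c_-}\le\kappa .$$
For $t=T+1$ the ratio is $1$.

Now shift as in Section 4. Let $a>0$ and $c=\pi_{t-1}(h)+a$. Both $\pi_{t-1}(h)$ and $\pi_t(h)$ are averages of $H_th$, so $\Delta_t\ge a$ is impossible unless $c\in J$. If $c\in J$, then $\Delta_t\ge a$ implies
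$$\frac1N\sum_{i=1}^N\frac{W_t^i}{\Gamma_{t-1}(1)}\big(H_th(\xi_t^i)-c\big)\ge0 .$$
By Lemma 1 the summands are conditionally i.i.d. with mean $-a$. By (i) and (ii), and because $0\in J-c$, they lie in the interval $\kappa(J-c)$ of length $\kappa r_t$. Apply (HA), repeat for $-h$, and average over the history:
$$\mathbb P(|\Delta_t|\ge a)\le2\exp\big(-2Na^2/(\kappa r_t)^2\big).$$

**Summing the steps.** Integrating this tail bound gives
$$\mathbb E\exp\big(N\Delta_t^2/(\kappa r_t)^2\big)\le1+\int_1^\infty2u^{-2}\,du=3 .$$
Let $r=\sum_{t=0}^nr_t$. Then $r\le1+\frac{1+\rho}{1-\rho}=2R$. By convexity of $x\mapsto e^{Nx^2}$,
$$\mathbb E\exp\Big(N\Big(\frac{\sum_t\Delta_t}{\kappa r}\Big)^2\Big)\le\sum_{t=0}^n\frac{r_t}r\,\mathbb E\exp\Big(N\Big(\frac{\Delta_t}{\kappa r_t}\Big)^2\Big)\le3 .$$
Markov's inequality now gives
$$\mathbb P\big(|\hat\pi(h)-\pi(h)|\ge\varepsilon\big)\le3e^{-N\varepsilon^2/(2\kappa R)^2}+e^{-N/\kappa}\le4e^{-N\varepsilon^2/(2\kappa R)^2}.\qquad∎$$

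## 6. Proof of Theorem 3

Let $f=h-\pi(h)$, so that $\Gamma(f)=0$. Choose versions of the $e_t$ with $|e_t|\le\|f\|$. By (10), $\Gamma_n(1)\to Z$ in probability. By Slutsky's lemma, it suffices to find the limit law of $\sqrt N\,\Gamma_n(f)$ and divide by $Z$.

By (9), $\sqrt N\,\Gamma_n(f)$ is a sum of martingale differences bounded by $2D\|f\|/\sqrt N$. Their conditional variances sum to
$$\sum_{t=0}^n\big(V_t-\Gamma_{t-1}(f)^2\big),\qquad V_t=\mathbb E\big[(W_t^1H_tf(\xi_t^1))^2\mid\mathcal F_{t-1}\big].$$
By (10), $\Gamma_{t-1}(f)\to0$ and $V_{T+1}=\Gamma_T(1)\Gamma_T(f^2)\to Z^2\operatorname{Var}_\pi h$ in probability. In view of (CLT), it remains to prove that
$$V_t\ \xrightarrow{\ \mathbb P\ }\ Z^2\,\pi(w_t\beta_te_t^2)/b_t\qquad(0\le t\le T).\tag{12}$$

**With $e_t$ in place of $H_tf$.** For $t\ge1$, (7) shows that the $(x_{t-1},x_t)$-marginal of $\Gamma_{t-1}$ is
$$z_{t-1}\,\gamma_{t-1}(dx)\,m(x,y)\,\beta_t(y)\,\mu_t(dy).$$
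Hence (2) and (3) give
$$V_t':=\mathbb E\big[(W_t^1e_t(\xi_t^1))^2\mid\mathcal F_{t-1}\big]=z_t\,\Gamma_{t-1}(w_t\beta_te_t^2).$$
For $t=0$ the same identity follows from $\mu_0=w_0p_0$. The function $w_t\beta_te_t^2$ is bounded and deterministic. By (10) and (11), $V_t'$ has the limit stated in (12).

**The replacement error.** For $t=0$ we have $H_0f=e_0$ $\mu_0$-almost everywhere, so $V_0=V_0'$. For $t\ge1$, the bound $W_t^1\le D$ and (5) give
$$|V_t-V_t'|\le2D\|f\|\;z_t\,\mu_t\big(q_t\beta_t|H_tf-e_t|\big)=2D\|f\|\int\big|\Gamma_{t,x}\big(f-e_t(x)\big)\big|\,\mu_t(dx).\tag{13}$$
Put $\Lambda=[\mu_0,\dots,\mu_{t-1}]$ and $\hat\Lambda=[\hat\mu_0,\dots,\hat\mu_{t-1}]$. The integrand in (13) is $|\hat\Lambda(k_x)|$, where $k_x$ is the deterministic function
$$k_x(x_{0:t-1})=m(x_{t-1},x)\int\big(f(x_{0:T})-e_t(x)\big)\,[\delta_x,\mu_{t+1},\dots,\mu_T](dx_{t:T}).$$
By Fubini's theorem, $\int\Lambda(|k_x|)\,\mu_t(dx)\le2\|f\|Z$. By the definition of $e_t$, $\Lambda(k_x)=0$ for $\mu_t$-almost every $x$.

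Apply (10) with horizon $t-1$. It shows that $\mathbb E\hat\Lambda=\Lambda$ as measures, and that $\mathbb E|\hat\Lambda(k)-\Lambda(k)|\to0$ for bounded $k$. This convergence extends to all $k\in L^1(\Lambda)$, because replacing $k$ by a truncation $k'$ changes the expectation by at most $2\Lambda(|k-k'|)$.

Thus, for $\mu_t$-almost every $x$,
$$\mathbb E|\hat\Lambda(k_x)|\to0\qquad\text{and}\qquad\mathbb E|\hat\Lambda(k_x)|\le\Lambda(|k_x|).$$
Dominated convergence in (13) gives $\mathbb E|V_t-V_t'|\to0$. This proves (12), and with it both limit laws.

**The variance bound.** Under (M), (1) and $Z=\mu_0(\beta_0)$ give $b_t\ge c_-\inf\beta_t/\|\vartheta_t\|$. Hence $w_t\beta_t/b_t\le\kappa$.

Since $e_t$ has mean zero under $\pi$, Lemma 2 applied to $\mu_0,\dots,\mu_T$ gives
$$\pi(e_t^2)\le\tfrac14\,\rho^{2|t-s|}(\operatorname{osc}h)^2 .$$
Summing over $t$, with $\sum_t\rho^{2|t-s|}\le(1+\rho^2)/(1-\rho^2)$, completes the proof. ∎

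**Remark 1 (comparison with the formulas of [1]).** In the notation of [1],
$$\mathcal L_{t,T}(\cdot,\mathbf 1)=\beta_t,\qquad G_{t,T}(\cdot,h)=\beta_te_t,\qquad\phi_{t-1}[\upsilon_{t,T}(\cdot,h)]=\phi_{t-1}(\beta_{t-1})\,\pi(w_t\beta_te_t^2).$$
So $v(h)$ is exactly their asymptotic variance. The additional term in their Corollary 9 is to be read as $\operatorname{Var}_\pi h$.

Their Theorem 12 has $\big(R\,(1\vee\sup_t\|\vartheta_t\|)\sup_t\|w_t\|\big)^2$ in place of our $\kappa/4$. That constant lacks a normalising factor: multiplying every $g_t$ by a small number shrinks it and leaves the variance unchanged. With a factor $c_-^{-2}$ inserted, their bound follows from ours, since $\kappa/4\le\kappa^2$.

## References

1. R. Douc, A. Garivier, E. Moulines and J. Olsson. Sequential Monte Carlo smoothing for general state space hidden Markov models. *Ann. Appl. Probab.* 21 (2011), 2109–2145. arXiv:1202.2945.
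2. P. Del Moral, A. Doucet and S. S. Singh. A backward particle interpretation of Feynman–Kac formulae. *ESAIM: M2AN* 44 (2010), 947–975. arXiv:0908.2556.
3. C. Dubarry and S. Le Corff. Non-asymptotic deviation inequalities for smoothed additive functionals in nonlinear state-space models. *Bernoulli* 19 (2013). arXiv:1012.4183.
4. A. Jasra. On the behaviour of the backward interpretation of Feynman–Kac formulae under verifiable conditions. *J. Appl. Probab.* 52 (2015). arXiv:1312.5423.
5. J. Olsson and J. Westerborn. Efficient particle-based online smoothing in general hidden Markov models: the PaRIS algorithm. *Bernoulli* 23 (2017), 1951–1996. arXiv:1412.7550.
6. H.-D. Dau and N. Chopin. On backward smoothing algorithms. *Ann. Statist.* 51 (2023). arXiv:2207.00976.
7. J. Kuntz, F. R. Crucinio and A. M. Johansen. Product-form estimators: exploiting independence to scale up Monte Carlo. *Stat. Comput.* 32 (2022). arXiv:2102.11575.
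8. R. M. Neal. Markov chain sampling for non-linear state space models using embedded hidden Markov models. Technical report, University of Toronto, 2003.
9. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963), 13–30. For the martingale form, see C. McDiarmid, On the method of bounded differences, *Surveys in Combinatorics* (1989), 148–188.
10. P. Hall and C. C. Heyde. *Martingale Limit Theory and Its Application.* Academic Press, 1980.
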